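# Simplicial cohomology of semigroup algebras and shift equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the simplicial cohomology of the Banach algebra $\ell^1(S)$, in all degrees, with the controlled cohomology of shift equivalence in $S$. This holds for every inverse semigroup, every regular semigroup of bounded index and every right LCM monoid, among others. We determine exactly which regular semigroups have the simplicial cohomology of their maximal subgroups, and we characterize the inverse semigroups whose algebras are weakly amenable.

## 1. Introduction

For a semigroup $S$, write $HH^n(S)=\mathcal H^n(\ell^1(S),\ell^1(S)^*)$. This is the cohomology of the bounded cochains on the *cyclic nerve* $X(S)$, the semisimplicial set with $X_n=S^{n+1}$ and
$$d_i(a_0,\dots,a_n)=(a_0,\dots,a_ia_{i+1},\dots,a_n)\quad(i<n),\qquad d_n(a_0,\dots,a_n)=(a_na_0,a_1,\dots,a_{n-1}).$$
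The algebra is *weakly amenable* if $HH^1(S)=0$, and *simplicially trivial* if $HH^n(S)=0$ for all $n\ge1$.

### Previous results

Computations in all degrees have been made one family at a time:

- $\mathbb Z_+$, $\mathbb Z_+^k$ and certain totally ordered semigroups, by Gourdeau, Johnson, Lykova, White and Elliott [GJW, GLW, E];
- semilattices, Clifford semigroups and normal bands, by Choi [C1, C2];
- bands, by Choi, Gourdeau and White [CGW];
- the bicyclic and Cuntz semigroups, by Gourdeau and White [GW1, GW2];
- Rees semigroups, by Gourdeau, Grønbæk and White [GGW].

In degree one, Blackmore [Bl] proved weak amenability for completely regular semigroups, and Bowling and Duncan [BD] treated several other families. I know of no result in all degrees for general inverse or completely regular semigroups, and of no characterization of weak amenability for inverse semigroups.

### The shift groupoid

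Let $S^1$ be $S$, with an identity adjoined if it has none. An *intertwiner* from $y\in S$ to $x\in S$ is an $r\in S^1$ with $xr=ry$. Form a category with object set $S$ whose morphisms $y\to x$ are formal fractions $x^{-k}r$, with $r$ an intertwiner and $k\ge0$. The rules are
$$x^{-k}r=x^{-k'}r'\iff x^{m+k'}r=x^{m+k}r'\ \text{ for some }m,\qquad (x^{-k}r)(y^{-l}s)=x^{-k-l}rs.\tag{1}$$
The invertible morphisms form the *shift groupoid* $\mathcal G(S)$. Let $Z_x$ be the automorphism group of $x$. If $S$ is a group, $Z_x$ is the centralizer of $x$.

A *witness* of *lag* $\ell$ for $g\colon y\to x$ is a pair $(r,\ell)$ such that $g=x^{-\ell}r$ and some intertwiner $s$ from $x$ to $y$ satisfies
$$rs=x^{2\ell},\qquad sr=y^{2\ell}.$$
Every $g$ in $\mathcal G(S)$ has a witness: multiply numerators and denominators of $g$ and $g^{-1}$ by large powers of $x$ and $y$. Let $|g|$ be the least lag of a witness. Then $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$.

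A *filtered* semisimplicial set $W$ has a size $\|\sigma\|\in\mathbb Z_+$ for each simplex, which faces do not increase. Its *controlled cohomology* $H^*_c(W)$ is computed from the complex cochains that are bounded on every set of simplices of bounded size. We use three examples.

- In $X(S)$ all sizes are $0$, so $H_c^*(X(S))=HH^*(S)$.
- In the nerve $\mathcal{NG}(S)$, the size of $(g_1,\dots,g_n)$ is the largest $|g_{i+1}\cdots g_j|$. Vertices have size $0$.
- An $n$-simplex of $Y(S)$ consists of $x_0,\dots,x_n\in S$ and witnesses $(r_{ij},\ell_{ij})$ of morphisms $g_{ij}\colon x_j\to x_i$, for $i<j$, with $g_{ij}g_{jk}=g_{ik}$. Its size is the least $R$ such that all $\ell_{ij}\le R$ and
$$x_i^{R+\ell_{ik}}r_{ij}r_{jk}=x_i^{R+\ell_{ij}+\ell_{jk}}r_{ik}\qquad(i<j<k).$$

Define $\Phi\colon X(S)\to Y(S)$ by
$$x_i=a_{i+1}\cdots a_na_0\cdots a_i,\qquad (r_{ij},\ell_{ij})=(x_ia_{i+1}\cdots a_j,\,1).$$
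These are witnesses, with $s=a_{j+1}\cdots a_na_0\cdots a_i$. Every simplex in the image has size at most $1$. Forgetting witnesses gives a map $Y(S)\to\mathcal{NG}(S)$.

Call $S$ *separated* if for each $\ell$ there is $m$ such that $x^mr=x^mr'$ whenever $(r,\ell)$ and $(r',\ell)$ witness the same morphism $y\to x$. Left cancellative monoids and $E$-unitary inverse semigroups are separated (§7). Say that $S$ has *bounded classes* if, for some $R$, any two isomorphic objects of $\mathcal G(S)$ are joined by a morphism $g$ with $|g|\le R$.

### Results

The *index* $\operatorname{ind}(x)$ is the least $N\ge1$ such that $x^N$ lies in a subgroup, or $\infty$ if there is none. *Admissible* semigroups are defined in §2. They include:

- all inverse semigroups, and more generally all locally inverse semigroups (regular, with $cSc$ inverse for each idempotent $c$);
- all regular semigroups of bounded index;
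- full transformation monoids and multiplicative semigroups of von Neumann regular rings;
- right LCM monoids (left cancellative, with the intersection of two principal right ideals empty or principal), such as free monoids, Artin monoids and positive cones of lattice-ordered groups;
- the multiplicative monoid of $n\times n$ matrices over a principal ideal domain.

**Theorem A.** *Let $S$ be admissible.*

1. *$\Phi$ induces an isomorphism $H^n_c(Y(S))\cong HH^n(S)$ for every $n\ge0$.*
2. *If $S$ is separated, or if $n\le1$, then $HH^n(S)\cong H^n_c(\mathcal{NG}(S))$.*
3. *If $S$ is separated and has bounded classes, then $HH^n(S)\cong H^n_c\big(\bigsqcup_x\mathcal NZ_x\big)$, with one $x$ from each isomorphism class.*

For regular $S$, choose a set $\mathcal C$ of idempotents, one in each $\mathcal D$-class. Let $G_c$ be the maximal subgroup at $c$.

**Theorem B.** *For an arbitrary regular semigroup $S$, the following are equivalent.*

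1. *$S$ has bounded index.*
2. *The inclusion $\bigsqcup_{c\in\mathcal C}X(G_c)\to X(S)$ induces a bounded homotopy equivalence of $\ell^1$-chain complexes.*
3. *The induced restriction map on bounded cohomology is injective in degrees $0$ and $1$.*

*In this case $HH^*(S)$ is the bounded cohomology of $\bigsqcup_{c,x}\mathcal NC_{G_c}(x)$, where $x$ runs over representatives of the conjugacy classes of $G_c$. Hence $\ell^1(S)$ is weakly amenable, and it is simplicially trivial if all subgroups of $S$ are amenable.*

Completely regular semigroups have index $1$, and Rees semigroups have index at most $2$. So Theorem B contains the computations of $HH^*(S)$ in [C1, C2, CGW, GGW], and shows exactly how far their conclusion extends among regular semigroups.

**Theorem C.** *Let $S$ be admissible, for example inverse. Then $\ell^1(S)$ is weakly amenable if and only if*

- **(W1)** *$S$ has bounded classes, and*
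- **(W2)** *no $Z_x$ has a nonzero homomorphism to $\mathbb R$ that is bounded on every ball $\{|g|\le R\}$.*

*If $S$ is also regular and all $Z_x$ are amenable, then weak amenability, simplicial triviality and bounded index are equivalent.*

Section 7 gives explicit computations. It also shows that Theorem A fails for some regular semigroups, and that the amenability assumption in the last statement cannot be dropped.

### Method and credit

We first prove that $\Phi$ is an isomorphism on integral homology, with no estimates. Applying this to an ultrapower of $S$ then supplies all the estimates.

For groups, the algebraic statement is Burghelea's theorem [Bu]. Related algebraic results are Wagoner's theorem on shift equivalence of matrices [Wa], and computations for Steinberg algebras [ACM, D] and Reedy categories [Re]. Shift equivalence is due to Williams [Wi], and the category (1) to Szymczak [Sz]; see also [FR]. The complex in Lemma 3.2 is modelled on Bestvina's complex [Be]. The ultrapower replaces the free semilattices that Choi used to obtain uniform bounds [C1].

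## 2. Admissible semigroups

Let $K$ be the category whose objects are the idempotents of $S^1$, with $\operatorname{Hom}(d,c)=cS^1d$ and composition given by multiplication. A morphism whose source or target lies in $S$ is itself an element of $S$.

We say that $S$ *has images* if $K$ has a class $\mathcal E$ of epimorphisms and a class $\mathcal M$ of monomorphisms, each containing the isomorphisms and closed under composition, such that:

- every morphism factors as $a=me$ with $m\in\mathcal M$ and $e\in\mathcal E$, and the middle object can be chosen in $S$ if $a\in S$;
- if $mu=ve$ with $m\in\mathcal M$ and $e\in\mathcal E$, then some $w$ satisfies $we=u$ and $mw=v$.

Fix such a factorization of each $a$, with middle object $\operatorname{im}a$. A commutative square $au=va'$ induces a unique morphism $\operatorname{im}a'\to\operatorname{im}a$ compatible with the factorizations. This construction is functorial.

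Let $\operatorname{Sub}(c)$ be the poset of $\mathcal M$-morphisms $m_A\colon A\to c$ up to isomorphism. Let $\operatorname{Quot}(c)$ be the poset of $\mathcal E$-morphisms $e_B\colon c\to B$ up to isomorphism. Both are ordered by factorization, with greatest element $c$, and we fix representatives.

A morphism $a\colon d\to c$ determines $\operatorname{im}a\in\operatorname{Sub}(c)$ and $\operatorname{coim}a\in\operatorname{Quot}(d)$. We have $\operatorname{im}(ab)\le\operatorname{im}a$ and $\operatorname{coim}(ab)\le\operatorname{coim}b$. An endomorphism $x$ of $c$ acts monotonically on the two posets by
$$xA=\operatorname{im}(xm_A),\qquad Bx=\operatorname{coim}(e_Bx).$$
These actions satisfy $x(\operatorname{im}a)=\operatorname{im}(xa)$ and $(\operatorname{coim}b)x=\operatorname{coim}(bx)$.

A poset has *interpolation* if $p_1,p_2\le q_1,q_2$ implies $p_1,p_2\le z\le q_1,q_2$ for some $z$. By induction the same then holds for any finite nonempty set of $p_i$.

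**Definition.** $S$ is *admissible* if it is regular of bounded index, or if it has images and $\operatorname{Sub}(c)$ and $\operatorname{Quot}(c)$ have interpolation for all idempotents $c\in S$.

We check the examples listed in §1.

*Regular semigroups.* Every regular semigroup has images, with $\mathcal E$ and $\mathcal M$ the split epimorphisms and split monomorphisms. Indeed, $a\in cSd$ has an inverse $a'\in dSc$ and factors through $aa'$. In the second axiom take $w=us$, where $s$ is a section of $e$.

Here $\operatorname{Sub}(c)$ and $\operatorname{Quot}(c)$ are the posets of principal right and left ideals of $cSc$. They are meet semilattices if $cSc$ is inverse, and lattices for regular rings. For a full transformation monoid they are the nonempty subsets and the partitions of a set. All of these have interpolation.

*Right LCM monoids.* The only idempotent is $1$. Let $\mathcal E$ be the units and $\mathcal M=S$. Then $\operatorname{Quot}(1)$ is a point, and $\operatorname{Sub}(1)$ is the poset of principal right ideals, which has interpolation.

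*Matrices over a principal ideal domain.* $K$ is equivalent to the category of free modules of rank at most $n$. Use surjections and injections. Both posets are lattices.

### The shift category of $K$

Let $\Sigma$ have as objects the pairs $(c,x)$ with $x\in\operatorname{End}_K(c)$. Its morphisms are fractions of intertwiners in $K$, subject to (1). Thus $\mathcal G(S)$ consists of the isomorphisms between objects $(1,x)$ with $x\in S$.

Write $[r]$ for the morphism given by an intertwiner $r$. Each $[x]$ is an automorphism of $(c,x)$, and $[x]g=g[y]$ for every $g\colon(d,y)\to(c,x)$.

**Lemma 2.1.**

1. *If an intertwiner $m$ is monic in $K$ and $[m]$ has a right inverse, then $[m]$ is invertible. The dual statement also holds.*
2. *Let $r=me$ be an $(\mathcal E,\mathcal M)$-factorization of an intertwiner with $[r]$ invertible. Give $\operatorname{im}r$ the induced endomorphism. Then $[m]$ and $[e]$ are invertible.*
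3. *If an idempotent $c$ commutes with $y$ and $y^Nc=y^N$, then $[c]\colon(1,y)\to(c,yc)$ is invertible.*
4. *If $y^N$ lies in a subgroup with identity $c$, then (3) applies and $yc\in G_c$.*

*Proof.* By the rule for equality of fractions, a monic intertwiner is monic in $\Sigma$, and an epic one is epic. This gives the first two parts.

In the third part the inverse is given by the element $c$, viewed as a morphism $c\to1$.

For the last part let $z$ be the inverse of $y^N$ in $G_c$. Then $cy=zy\,y^N=cyc$, and similarly $yc=cyc$. Finally $(yc)^N=y^N$ is a unit of $cSc$, so $yc$ is a unit. ∎

## 3. The algebraic theorem

Chains have integer coefficients. "Acyclic" refers to the augmented chain complex.

**Theorem 3.1.** *For admissible $S$, the maps $X(S)\to Y(S)\to\mathcal{NG}(S)$ are homology isomorphisms. In particular $H_n(X(S))\cong\bigoplus_xH_n(Z_x;\mathbb Z)$, with one $x$ from each isomorphism class.*

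We repeatedly use the prism chain homotopy between two maps $f,f'$:
$$(v_0,\dots,v_n)\mapsto\sum_i(-1)^i(fv_0,\dots,fv_i,f'v_i,\dots,f'v_n).$$

### A complex attached to a poset

Let $Q$ be a poset and $\tau\colon Q\to Q$ a monotone map. The sequences
$$p_0\ge p_1\ge\dots\ge p_n\ge\tau p_0$$
form a simplicial set $\Delta(Q)$ under deletion and repetition of terms. If $\tau t\le t$, let $\Delta(Q,t)$ be the part spanned by the vertices $p$ with $\tau^Nt\le p\le t$ for some $N$.

**Lemma 3.2.** *If $Q$ has interpolation, then $\Delta(Q,t)$ is acyclic.*

*Proof.* Let $z$ be a cycle whose finite vertex set $V$ lies between $\tau^Nt$ and $t$. We induct on $N$, for all $t$ at once. If $N=0$, then $z$ lies in the acyclic complex of constant sequences.

Let $N\ge1$. Choose $f(p)$ for $p\in V$, treating smaller elements first, so that $f(p)$ lies below both $p$ and $\tau t$, and above all of
$$\tau^Nt,\qquad \tau q\ \ (q\in V,\ \tau q\le p),\qquad f(q)\ \ (q\in V,\ q<p).$$
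Each listed element lies below $p$ and $\tau t$, so interpolation allows this.

The map $f$ is monotone. For a simplex $(p_0,\dots,p_n)$ with vertices in $V$, we have $f(p_n)\ge\tau p_0$. Hence each $(p_0,\dots,p_i,fp_i,\dots,fp_n)$ is a simplex, and $z$ is homologous to $f(z)$. The vertices of $f(z)$ lie between $\tau^{N-1}(\tau t)$ and $\tau t$, so $f(z)$ bounds by induction. ∎

### Marked loops

Assume that $S$ has images, and fix an object $(c,x)$ of $\Sigma$ with $c\in S$.

A *loop* of dimension $n$ consists of objects $c_0,\dots,c_n$ of $K$ and morphisms
$$a_i\colon c_i\to c_{i-1}\quad(1\le i\le n),\qquad a_0\colon c_0\to c_n,$$
all of which are elements of $S$. Let $x_i\in\operatorname{End}(c_i)$ be the composite around the loop. A *marking* is a family of isomorphisms $u_i\colon(c_i,x_i)\to(c,x)$ in $\Sigma$ with
$$u_i=u_{i-1}[a_i]\qquad(1\le i\le n).$$
It follows that $u_n[a_0]=[x]u_0$.

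Marked loops form a semisimplicial set $L$. The $i$th face deletes $c_i$ and $u_i$, and composes the two adjacent arrows.

Let $\widetilde X\subset L$ consist of the marked loops with all $c_i=1$. It is a retract of $L$: replace each $c_i$ by $1$, keep the elements $a_i$, and replace $u_i$ by $u_i[c_i]$, using Lemma 2.1(3).

**Proposition 3.3.** *Suppose that $x$ is invertible in $\operatorname{End}(c)$, or that $\operatorname{Sub}(c)$ and $\operatorname{Quot}(c)$ have interpolation. Then $L$, and hence $\widetilde X$, is acyclic.*

*Proof.* For $k\ge1$ define $T_k\colon L\to L$ as follows. Replace $c_i$ by the image $m_i\colon\operatorname{im}(x_i^{2k})\to c_i$, replace $a_i$ by the induced arrow, and use the marking $[x]^{-k}u_i[m_i]$.

We show that $T_k$ is chain homotopic to the identity. We then show that on a finite subcomplex, for suitable $k$, it factors up to homotopy through an acyclic complex.

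**Step 1: acyclic models.** Give $D_n=\{(q,p)\in\mathbb Z^2:q\le p\}$ the product order, and let $\tau$ be translation by $(n+1,n+1)$. Let $\Omega_n$ be the semisimplicial set of sequences $(w_0,\dots,w_j)$ with
$$w_0\le\dots\le w_j\le\tau w_0,$$
such that no diagonal point $(q,q)$ occurs twice in this displayed list. This restriction will keep an adjoined identity out of our loops.

Put $f(q,p)=(q,\max(p,q+1))$. This map is monotone, commutes with $\tau$, and has off-diagonal values. For a simplex of $\Omega_n$ we have $f(w_j)\le\tau w_0$, because any point of $D_n$ strictly above $(q,q)$ lies above $(q,q+1)$. So the prism from the identity to $f$ lies in $\Omega_n$.

Every cycle is therefore homologous to one with off-diagonal vertices. The off-diagonal points form a lattice. Lemma 3.2, with the order reversed and $t$ chosen beyond all vertices of the cycle, shows that it bounds. Hence $\Omega_n$ is acyclic.

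**Step 2: $T_k$ is homotopic to the identity.** Given $\sigma\in L_n$, extend $c_q$ and $a_q$ to all $q\in\mathbb Z$ with period $n+1$. Extend the marking by $u_q=u_{q-1}[a_q]$, so that $u_{q+n+1}=[x]u_q$.

Put $I(q,q)=c_q$, and for $q<p$ put
$$I(q,p)=\operatorname{im}(a_{q+1}\cdots a_p\colon c_p\to c_q).$$
Functoriality of images gives arrows $I(w')\to I(w)$ for $w\le w'$, and this diagram is $\tau$-periodic. Mark $I(q,p)$ by $u_q[m]$, where $m$ is its inclusion in $c_q$. This is an isomorphism by Lemma 2.1(2).

We obtain a map $I_\sigma\colon\Omega_n\to L$. Its arrows are elements of $S$, since each either has an end in $S$ or is a nonempty product of the $a_q$. The simplices
$$\iota_n=\big((i,i)\big)_{i=0}^n,\qquad\kappa_n=\big((i-k(n+1),\,i+k(n+1))\big)_{i=0}^n$$
map to $\sigma$ and $T_k\sigma$ respectively.

Extend the coface $\delta_i\colon\{0,\dots,n-1\}\to\{0,\dots,n\}$ to $\mathbb Z$ by $\delta_i(q+n)=\delta_i(q)+n+1$. Acting on both coordinates, it maps $\Omega_{n-1}$ to $\Omega_n$, and
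$$I_{d_i\sigma}=I_\sigma\delta_i,\qquad d_i\iota_n=\delta_i\iota_{n-1},\qquad d_i\kappa_n=\delta_i\kappa_{n-1}.$$
Starting with $h_{-1}=0$, choose $(n+1)$-chains $h_n$ in $\Omega_n$ with
$$\partial h_n=\kappa_n-\iota_n-\sum_i(-1)^i\delta_ih_{n-1}.$$
The right side is a cycle by induction, so Step 1 provides $h_n$. Then $\sigma\mapsto I_\sigma(h_n)$ is the required homotopy.

**Step 3: an acyclic complex mapping to $L$.** Let $P$ be the product of $\Delta(\operatorname{Sub}(c),c)$ and the reverse of $\Delta(\operatorname{Quot}(c),c)$, where $\tau$ is the action of $x$. An $n$-simplex of $P$ is a pair of sequences
$$A_0\ge\dots\ge A_n\ge xA_0,\qquad B_nx\le B_0\le\dots\le B_n.\tag{2}$$
Both factors are acyclic: they are points if $x$ is invertible, and otherwise Lemma 3.2 applies. So $P$ is acyclic by the Eilenberg–Zilber theorem.

For a vertex $(A,B)$, factor $e_Bm_A=m_Je_J$ through $J(A,B)=\operatorname{im}(e_Bm_A)$. This object lies in $S$.

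Suppose that $t\in\operatorname{End}(c)$ satisfies $tA'\le A$ and $Bt\le B'$. Then $t$ induces arrows $A'\to A$ and $B'\to B$, and hence an arrow $J(A',B')\to J(A,B)$. These constructions respect composition. In (2), take $t$ to be the identity for consecutive vertices and $t=x$ for the closing arrow. This gives a loop with objects $J(A_i,B_i)$.

The endomorphism $x$ induces endomorphisms of $A$, $B$ and $J(A,B)$. Since $x^Nc\le A$ for some $N$, we can write $x^N=m_At$. This $t$ is an intertwiner because $m_A$ is monic. So $[m_A]$ is invertible by Lemma 2.1(1). Dually $[e_B]$ is invertible, and then so is $[m_J]$ by Lemma 2.1(2).

Mark $J(A,B)$ by $[e_B]^{-1}[m_J]$. These markings are compatible with the arrows induced by the identity of $c$. We have defined a map $J\colon P\to L$.

**Step 4: factoring $T_k$.** Let $F\subset L$ be a finite subcomplex, with vertices $v=(c_v,x_v,u_v)$. For large $k$ there are intertwiners $r_v\colon c_v\to c$ and $s_v\colon c\to c_v$ with
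$$[r_v]=[x]^ku_v,\qquad[s_v]=u_v^{-1}[x]^k.$$
For every vertex and simplex of $F$, the following relations hold in $\Sigma$:
$$\begin{gathered}r_vs_v=x^{2k},\qquad s_vr_v=x_v^{2k},\\ r_{i-1}a_i=r_i,\qquad r_na_0=xr_0,\qquad a_is_i=s_{i-1},\qquad a_0s_0=s_nx.\end{gathered}\tag{3}$$
There are finitely many of them. After replacing $r_v,s_v,k$ by $x^jr_v,\ s_vx^j,\ k+j$ for large $j$, they all hold in $K$.

Put $A_v=\operatorname{im}r_v$ and $B_v=\operatorname{coim}s_v$. The relation $r_vs_v=x^{2k}$ gives $x^{2k}c\le A_v$ and $cx^{2k}\le B_v$. The second line of (3) gives (2). So $v\mapsto(A_v,B_v)$ defines a map $\alpha\colon F\to P$.

Write $r_v=m_{A_v}\varepsilon_v$ and $s_v=\mu_ve_{B_v}$, with $\varepsilon_v\in\mathcal E$ and $\mu_v\in\mathcal M$. Then
$$x_v^{2k}=s_vr_v=(\mu_vm_J)(e_J\varepsilon_v)$$
is an $(\mathcal E,\mathcal M)$-factorization. Hence there is a unique isomorphism $\theta_v\colon J(A_v,B_v)\to\operatorname{im}(x_v^{2k})$ with $m_v\theta_v=\mu_vm_J$.

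By the last two relations in (3), the maps $\mu_i$ carry the arrows between the $B_i$ to the arrows $a_i$. So the $\theta_v$ carry the arrows of $J\alpha(\sigma)$ to those of $T_k\sigma$. They also preserve markings:
$$[x]^{-k}u_v[m_v\theta_v]=[s_v]^{-1}[\mu_vm_J]=[e_{B_v}]^{-1}[m_J].$$
If $T_k\sigma$ has arrows $b_i$ and $J\alpha(\sigma)$ has arrows $b_i'$, the marked loops
$$(\theta_n^{-1}b_0,\ b_1,\dots,b_i,\ \theta_i,\ b'_{i+1},\dots,b'_n),\qquad0\le i\le n,$$
form a prism between them.

A cycle $z$ in $F$ is therefore homologous to $T_kz$, and so to $J\alpha(z)$. This bounds because $P$ is acyclic. ∎

*Proof of Theorem 3.1.* The three complexes are disjoint unions over the isomorphism classes of $\mathcal G(S)$. Fix a class and an element $y$ in it. Then $(1,y)$ is isomorphic to an object $(c,x)$ satisfying the hypothesis of Proposition 3.3. In the bounded index case use Lemma 2.1(4). Otherwise apply Lemma 2.1(2) to $r=y$.

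Define $\widetilde Y$ and $\widetilde{\mathcal N}$, like $\widetilde X$, by marking vertices with compatible isomorphisms $u_i$ to $(c,x)$. A simplex of $\widetilde{\mathcal N}$ is an arbitrary sequence of marked vertices. A simplex of $\widetilde Y$ also has an arbitrary witness for each $u_i^{-1}u_j$, $i<j$. Both complexes are acyclic: cone to a fixed vertex, choosing one witness for each new edge.

The group $\operatorname{Aut}_\Sigma(c,x)\cong Z_y$ acts freely on all three marked complexes, and the quotients are the corresponding parts of $X(S)$, $Y(S)$ and $\mathcal{NG}(S)$. Thus $\widetilde X\to\widetilde Y\to\widetilde{\mathcal N}$ give maps of free resolutions of $\mathbb Z$. They are equivariant homotopy equivalences, and we take coinvariants. ∎

## 4. From algebra to Banach algebra

In a filtered semisimplicial set, define the size of a chain $\sum n_\sigma\sigma$ to be $\sum|n_\sigma|(1+\|\sigma\|)$. A linear map on chains is *controlled* if in each degree it sends sets of bounded size to sets of bounded size. Controlled maps act on controlled cochains by duality. If all simplices have size $0$, controlled maps extend boundedly to the $\ell^1$-completions.

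Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $W^\omega$ be the semisimplicial set whose $n$-simplices are the sequences in $W_n$ of bounded size, modulo equality $\omega$-almost everywhere.

A sequence of $n$-chains of bounded size has a bounded number of terms, so it defines a chain of $W^\omega$. Every chain of $W^\omega$ arises in this way. Two sequences define the same chain exactly when they agree almost everywhere.

**Lemma 4.1.** *Let $f\colon W\to W'$ be a controlled semisimplicial map. If $f^\omega$ is a homology isomorphism, then $f$ has a controlled chain homotopy inverse, with controlled homotopies. In particular $H_c^*(W')\cong H_c^*(W)$.*

*Proof.* Let $C$ be the mapping cone of $f$, with its natural basis and sizes. We claim that for all $n$ and $R$ there is $R'$ such that every $n$-cycle of size at most $R$ bounds a chain of size at most $R'$.

If not, choose $n$-cycles $z_j$ of size at most $R$ that bound no chain of size at most $j$. They define a cycle in the cone of $f^\omega$, which has zero homology. Hence there are chains $w_j$ of bounded size with $\partial w_j=z_j$ for almost all $j$. This is a contradiction.

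Now define $h$ on basis elements by induction on the degree: let $h\sigma$ be a chain of least size with boundary $\sigma-h\partial\sigma$. By the claim, $h$ is a controlled contraction of $C$. Its matrix entries are a homotopy inverse of $f$ and the two homotopies. ∎

*Proof of Theorem A.* The ultrapower $S^\omega$ is admissible by Łoś's theorem. Indeed, regularity and a given bound on the index are first-order conditions. So are the axioms for images and interpolation, when $\mathcal E$ and $\mathcal M$ are regarded as ternary relations on $S^1$.

**(1)** Clearly $X(S)^\omega=X(S^\omega)$. For fixed lags and a fixed bound on the size, being a simplex of $Y(S)$ is a first-order condition on the $x_i$ and $r_{ij}$. So $Y(S)^\omega=Y(S^\omega)$. Apply Theorem 3.1 to $S^\omega$, and then Lemma 4.1.

**(2)** The sequences of morphisms of bounded length, modulo $\omega$, form a groupoid $\mathcal G(S)^\omega$ whose nerve is $(\mathcal{NG}(S))^\omega$. Representing witnesses by sequences gives a functor $\mathcal G(S^\omega)\to\mathcal G(S)^\omega$. It is full and bijective on objects.

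Suppose that $S$ is separated. If $(r_j,\ell)$ and $(r'_j,\ell)$ witness the same morphism for almost all $j$, then $x_j^mr_j=x_j^mr_j'$ with $m$ independent of $j$. So the functor is faithful, hence an isomorphism. Apply Theorem 3.1 and Lemma 4.1 again.

For $n\le1$ we need no separation. The case $n=0$ follows at once from (1). Let $\varphi$ be a $1$-cocycle on $Y(S)$, and let $\epsilon=(1,0)$ be the witness of an identity morphism. The triangle with three edges $\epsilon$ gives $\varphi(\epsilon)=0$. If $w,w'$ witness the same morphism, the triangle with edges $\epsilon,w,w'$ gives $\varphi(w)=\varphi(w')$. So $Y(S)$ and $\mathcal{NG}(S)$ have the same controlled $1$-cocycles and the same controlled $0$-cochains.

**(3)** If classes are bounded, the inclusion $\bigsqcup_xZ_x\to\mathcal G(S)$ remains an equivalence of groupoids on passing to bounded sequences modulo $\omega$. Apply Lemma 4.1 and part (2). ∎

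## 5. Proof of Theorem B

**(1)⇒(2).** Put $W=\bigsqcup_{c\in\mathcal C}X(G_c)$. The map $(a_0,\dots,a_n)\mapsto(x_0;a_1,\dots,a_n)$ identifies $W$ with the nerve of a groupoid $\mathcal H$. Its objects are the pairs $(c,x)$ with $c\in\mathcal C$ and $x\in G_c$, and its morphisms are the conjugating elements of $G_c$.

We check that the natural functor $\mathcal H\to\mathcal G(S)$ is an equivalence. Two idempotents are isomorphic in $K$ exactly when they are $\mathcal D$-related. So the functor is essentially surjective by Lemma 2.1(4). If $x$ and $y$ are invertible endomorphisms, the $\Sigma$-morphisms $(d,y)\to(c,x)$ are exactly the intertwiners in $K$. So the functor is fully faithful.

By Theorem 3.1, $W\to X(S)$ is a homology isomorphism. The same applies to $S^\omega$, for which $\mathcal C^\omega$ is a set of representatives. Lemma 4.1 now gives (2).

Lemma 4.1 also lets us replace $\mathcal H$ by a skeleton, which gives the formula with centralizers. A bounded $1$-cocycle on a group is a bounded homomorphism, hence zero. For amenable groups, invariant means give primitives of bounded cocycles in every positive degree without increasing the norm. This proves the final assertions of the theorem.

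**(2)⇒(3)** is immediate.

**(3)⇒(1).** By Green's theorem [Ho], $\operatorname{ind}(x)\le N$ if and only if $x^N\in x^{N+1}S^1\cap S^1x^{N+1}$. If $(ab)^N=(ab)^{N+1}t$, then
$$(ba)^{N+1}=b(ab)^Na=b(ab)^{N+2}t^2a=(ba)^{N+2}bt^2a.$$
With the dual computation this gives Cline's inequality $\operatorname{ind}(ba)\le\operatorname{ind}(ab)+1$.

So the indicator function of $\{\operatorname{ind}=\infty\}$ is a bounded $0$-cocycle that vanishes on $W$. By (3), every index is finite.

Next, $\varphi(a,b)=\operatorname{ind}(ab)-\operatorname{ind}(ba)$ is a bounded $1$-cocycle that vanishes on $W$. By (3), it is the coboundary of a bounded function $\psi$. Then $\operatorname{ind}-\psi$ is constant on the components of $X(S)$. By Lemma 2.1(4) and the invertible case of Proposition 3.3, each component contains an element of index $1$. Hence $\operatorname{ind}\le1+2\|\psi\|_\infty$. ∎

The last paragraph also proves the following.

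**Corollary 5.1.** *Let $S$ be regular with all indices finite, for example regular and periodic. Then $\ell^1(S)$ is weakly amenable if and only if the index is bounded.*

## 6. Proof of Theorem C

By Theorem A(2), $HH^1(S)$ is the space of additive maps $\chi\colon\mathcal G(S)\to\mathbb C$ bounded on each set $\{|g|\le R\}$, modulo coboundaries of bounded functions on $S$.

Choose a representative in each isomorphism class. For $y\in S$, let $g_y$ be a shortest morphism from $y$ to its representative, taking the identity at representatives.

Assume (W1) and (W2). Every such $\chi$ vanishes on all $Z_x$, so
$$\chi(g)=\chi(g_y)-\chi(g_z)\qquad(g\colon y\to z).$$
The function $y\mapsto\chi(g_y)$ is bounded by (W1). Thus $HH^1(S)=0$.

Conversely, assume $HH^1(S)=0$. The function $\psi(y)=|g_y|$ satisfies $|\psi(y)-\psi(z)|\le|g|$ for $g\colon y\to z$, so its coboundary is controlled. Hence $\psi$ is the sum of a bounded function and a function constant on classes. Since $\psi$ vanishes at representatives, it is bounded. This is (W1).

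Now let $\chi$ be a homomorphism on $Z_x$ that is bounded on balls. We may assume that $x$ is a representative. Extend $\chi$ to the class of $x$ by $g\mapsto\chi(g_zgg_y^{-1})$, and by zero to the other classes. The extension is controlled by (W1), so it is a coboundary. It therefore vanishes on $Z_x$. This is (W2).

For the last assertion, let $S$ be regular with all $Z_x$ amenable. If the index is bounded, each $G_c\cong Z_c$ is amenable, and Theorem B gives simplicial triviality. By Corollary 5.1, it remains to show that (W2) forces every index to be finite.

Suppose $\operatorname{ind}(x)=\infty$, and let $\xi=[x]$, a central element of $Z_x$. The witness $(x^{2k},k)$ shows $|\xi^k|\le k$. If $|\xi^k|=\ell<k$, then $\xi^{-k}=x^{-\ell}s$ with $s$ commuting with $x$. This gives $x^{m+\ell}=x^{m+k}s=sx^{m+k}$ for some $m$, so the index is finite. Hence
$$|\xi^k|=k\qquad(k\ge0).\tag{4}$$
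For $g\in Z_x$, the sequence $|g\xi^k|-k$ is nonincreasing and at least $-|g|$. Its limit $\beta(g)$ satisfies
$$\beta(g\xi)=\beta(g)+1,\qquad|\beta(hg)-\beta(h)|\le|g|.$$
Average $\beta(hg)-\beta(h)$ over $h$ with a right-invariant mean. The result is a homomorphism $\chi$ with $|\chi(g)|\le|g|$ and $\chi(\xi)=1$. This contradicts (W2). ∎

## 7. Computations and examples

### Separated semigroups

Left cancellative monoids are separated, with $m=0$. If $S$ is a submonoid of a group $\Gamma$, the morphisms $y\to x$ of $\mathcal G(S)$ are the $\gamma\in\Gamma$ such that $x\gamma=\gamma y$ and $x^\ell\gamma,\ \gamma^{-1}x^\ell\in S$ for some $\ell$. The least such $\ell$ is $|\gamma|$.

For example, let $S$ be a Garside monoid, such as a positive braid monoid, with group of fractions $\Gamma$. Let $x$ be a central power of the Garside element. Its class is $\{x\}$, and $Z_x=\Gamma$ has finite balls. By Theorem A(2), *the ordinary cohomology $H^*(\Gamma;\mathbb C)$ is a direct summand of $HH^*(S)$.*

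An inverse semigroup is *$E^*$-unitary* if every element above a nonzero idempotent is idempotent. This includes all $E$-unitary inverse semigroups.

**Lemma 7.1.** *An $E^*$-unitary inverse semigroup whose nilpotent elements have bounded order is separated.*

*Proof.* Let $(r,\ell)$ and $(r',\ell)$ witness the same morphism $y\to x$. If $y^N=0$, then $x^Nr=ry^N=0=x^Nr'$.

If $y$ is not nilpotent, then $t=ry^j=r'y^j$ for large $j$, and $t\ne0$ because $st=y^{2\ell+j}$. Since $tt^*\le r'r^*$, the element $r'r^*$ is idempotent. Put $w=y^{2\ell}$ and $f=w^*w$. Then $f\le r^*r$ and $f\le r'^*r'$. So $r'f=r'r^*rf\le rf$, and by symmetry $r'f=rf$. Finally $x^{2\ell}r=rw=rwf=x^{2\ell}rf$, and likewise for $r'$. Thus $x^{2\ell}r=x^{2\ell}r'$. ∎

### A vanishing theorem

**Proposition 7.2.** *Let $S$ be admissible and separated, with bounded classes. Suppose there are $d$ and $R$ such that, for each representative $x$:*

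- *$Z_x$ is amenable;*
- *$Z_x$ has a subgroup $A_x\cong\mathbb Z^{d_x}$, with $d_x\le d$, on which $|\cdot|$ is the supremum norm;*
- *$Z_x=A_x\{g:|g|\le R\}$.*

*Then $HH^n(S)=0$ for $n>d$.*

*Proof.* Give $Z_x$ the pseudometric $|g^{-1}h|$. By Theorem A(3), we may compute with families of left-invariant functions on $Z_x^{n+1}$ that are bounded, uniformly in $x$, on tuples of bounded diameter. Invariant means make this complex a retract of the one in which only $A_x$-invariance is required.

Choose $A_x$-equivariant retractions $Z_x\to A_x$ that move points by at most $R$. The prism shows that the larger complex is homotopy equivalent to the corresponding complex for the groups $A_x$. Balls in $\mathbb Z^j$ are finite, so its cohomology is
$$\bigoplus_{j\le d}H^*(\mathbb Z^j;\ell^\infty(I_j)),\qquad I_j=\{x:d_x=j\}.$$
This vanishes above degree $d$. ∎

**Ordered cones.** Let $S$ be a product of $d$ positive cones of totally ordered abelian groups. Classes are singletons, and
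$$Z_x=\{\gamma:-\ell x\le\gamma\le\ell x\text{ for some }\ell\}.$$
Take $A_x=\bigoplus_i\mathbb Zx_i$ and $R=1$. Hence *$HH^n(S)=0$ for $n>d$.* This covers $\mathbb Z_+^d$, $\mathbb Q_+^d$ and the discrete semigroup $\mathbb R_+^d$.

**Graph inverse semigroups.** The inverse semigroup of a directed graph consists of $0$ and the elements $pq^*$, where $p,q$ are paths with a common endpoint. It is $E^*$-unitary. An element with nonzero square has the form $pzp^*$ or $pz^*p^*$, with $z$ a closed path, possibly of length zero. So Lemma 7.1 applies, and every element is joined to $0$, some $z$ or some $z^*$ by a morphism of length at most $1$.

Consider a witness between closed paths $z'$ and $z$. After we replace $r,s$ by $zr,z's$, the witness equations force $r$ and $s$ to be paths. Then $zr=rz'$ forces $r=z^jr_0$ with $r_0$ a prefix of $z$. So every such morphism is a power of $[z]$ times a morphism of length at most $1$, and $Z_z$ is cyclic.

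The elements $z^*$ are treated symmetrically. The grading by path length distinguishes the two types unless the paths are trivial. Thus classes are bounded. The groups $Z_x$ at $0$ and at vertices are trivial. In the other cases take $A_x=\langle[x]\rangle$ and use (4).

Hence *$HH^n(S)=0$ for $n\ge2$, for every directed graph.* The Cuntz semigroups of [GW2] are the case of one vertex.

### Weak amenability with infinite index

Let $S$ be the inverse monoid of all increasing homeomorphisms $[a,\infty)\to[b,\infty)$ with $a,b\ge0$. It contains the bicyclic monoid, so some elements have infinite index. Nevertheless, *$\ell^1(S)$ is weakly amenable.*

Each element is $me$, with $m$ defined on all of $[0,\infty)$ and $e$ onto $[0,\infty)$. It is joined by a morphism of length at most $1$ to $em$, which is total or onto. By inversion it suffices to study total elements $x$.

Suppose that $x$ is total, $y$ is total or onto, and $r,s$ satisfy the witness equations for a morphism $y\to x$. Then $s$ is total. If $y$ is onto, then $s$ is a unit and $y$ is total. So in either case $y,r,s$ are all total. If $x$ is a unit, then so is $r$, and the morphism has length $0$.

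Otherwise, extend $x$ to a homeomorphism $\hat x$ of $\mathbb R$ by $\hat x(t)=t+x(0)$ for $t\le0$, and do the same for $y$. Total intertwiners extend uniquely to $\mathbb R$ by equivariance. So each morphism $y\to x$ is determined by an increasing homeomorphism $\gamma$ with $\hat x\gamma=\gamma\hat y$.

Conversely, such a $\gamma$ satisfies
$$\hat x^{-\ell}(0)\le\gamma(0)\le\hat x^{\ell}(0)$$
for some $\ell$. For any such $\ell$, the restrictions of $\hat x^\ell\gamma$ and $\gamma^{-1}\hat x^\ell$ to $[0,\infty)$ show that $\gamma$ is a morphism of length at most $\ell$. After multiplying $\gamma$ by a power of $\hat x$ we can take $\ell=1$. This proves (W1).

On $I=(-\infty,\lim_kx^k(0))$, the map $\hat x$ is conjugate to a unit translation. If $\gamma\in Z_x$ fixes a point of $I$, then $|\gamma^k|\le1$ for all $k$. A homomorphism that is bounded on balls must vanish on such elements.

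These elements generate $Z_x$. Indeed, in the translation coordinate on $I$, every element is a translation times an element with a fixed point, and a small translation is a product of two elements with fixed points. This proves (W2), and Theorem C applies.

### Regularity alone does not suffice in Theorem A

Let $S=\mathbb Z_+\times\{A,B\}\times\mathbb Z_+$, with
$$(i,t,j)(k,u,l)=\begin{cases}(i,\,t,\,l+j-k),&j\ge k,\\(i+k-j,\,u,\,l),&j<k.\end{cases}$$
This is a subsemigroup of a Bruck extension [Ho]. It is regular, since $(j,t,i)$ is an inverse of $(i,t,j)$.

The elements $x=(1,A,0)$ and $y=(1,B,0)$ satisfy $xy=y^2$ and $yx=x^2$. So they are isomorphic in $\mathcal G(S)$, with $r=y$, $s=x$ and $\ell=1$.

Now let $a=(i,t,j)$ and $b=(k,u,l)$ satisfy $i-j+k-l=1$. Then $j\ge k$ if and only if $i>l$, so $ab$ and $ba$ have the same middle letter. The indicator function of $\{(i+1,A,i):i\ge0\}$ is therefore a bounded trace that separates $x$ from $y$. Theorem A fails for this $S$ already in degree $0$.
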